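# Pancyclicity of Hamiltonian graphs with minimum degree at least the independence number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that there is an absolute constant $\Lambda$ such that every $\Lambda$-connected Hamiltonian $n$-vertex graph with $\delta\ge\alpha$, other than $K_{n/2,n/2}$, has cycles of all lengths from $4$ to $n$. Thus, for large graphs, the Chvátal–Erdős condition $\kappa\ge\alpha$ in the known pancyclicity theorems can be replaced by Hamiltonicity, $\delta\ge\alpha$ and constant connectivity. With no connectivity assumption, every missing length $\ell\ge4$ is of order $\alpha$.

## 1. Introduction

Write $\alpha,\delta,\kappa$ for the independence number, minimum degree and connectivity of an $n$-vertex graph. The graph is *pancyclic* if it has cycles of all lengths from $3$ to $n$. Chvátal and Erdős [4] proved that $\kappa\ge\alpha$ implies Hamiltonicity. Jackson and Ordaz [8] conjectured that $\kappa>\alpha$ implies pancyclicity. The main previous results are these.

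* Keevash and Sudakov [9] proved that every Hamiltonian graph with $\delta\ge600\alpha$ is pancyclic.
* Draganić, Munhá Correia and Sudakov [5] proved that large graphs with $\kappa\ge(1+\varepsilon)\alpha$ are pancyclic.
* Letzter [10] proved that large graphs with $\kappa>\alpha$ are pancyclic.
* Liu, Yang and Zeng [11] recently proved that large graphs with $\kappa\ge\alpha$ that contain a triangle are pancyclic. With a theorem of Lou [12], this shows that large graphs with $\kappa\ge\alpha$, other than $K_{n/2,n/2}$, have all cycle lengths from $4$ to $n$, as conjectured by Amar, Fournier and Germa [2].

The last three results assume connectivity at least $\alpha$. We show that, given a Hamilton cycle, only the minimum degree has to be this large.

**Theorem 1.** *There is an absolute constant $\Lambda$ with the following property. Let $G\neq K_{n/2,n/2}$ be a Hamiltonian graph on $n\ge\Lambda$ vertices with $\delta\ge\alpha$. If $G$ has no cycle of length $\ell$, where $4\le\ell\le n$, then*
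$$\kappa<\Lambda,\qquad \alpha/\Lambda\le\ell\le\Lambda\alpha,\qquad\text{and}\qquad \alpha^2/\Lambda\le n\le3\alpha^2 .$$

**Corollary 2.** *Every $\Lambda$-connected Hamiltonian graph with $\delta\ge\alpha$ that contains a triangle is pancyclic. In particular, every $\Lambda$-connected Hamiltonian graph with $\delta>\alpha$ is pancyclic.*

Theorem 1 contains the main theorems of [5], [10] and [11]. Indeed, a graph with $\kappa\ge\alpha$ is Hamiltonian and has $\delta\ge\alpha$. Unless it is $K_{n/2,n/2}$, a missing length $\ell\geq 4$ therefore forces $n<3\Lambda^2$. Corollary 2 also lowers the constant $600$ of [9] to the optimal value $1$ for $\Lambda$-connected graphs.

Some connectivity assumption is necessary, by a construction of Erdős (see [6]). Arrange $k\ge4$ cliques of order $k+2$ in a ring, and join consecutive cliques by single, pairwise disjoint edges. This graph is Hamiltonian and has $\delta>\alpha=k$, $\kappa=2$ and $n=k(k+2)$. It misses every length strictly between $k+2$ and $2k$. So all three conclusions of Theorem 1 are best possible up to the constants.

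We do not optimise $\Lambda$, and we do not settle the Jackson–Ordaz conjecture for small graphs. The proof does not use the main theorems of [5, 10, 11]. Ideas borrowed from earlier work are credited where they occur.

## 2. Preliminaries

Besides the theorems of Menger, Ramsey and Turán, we use the following results.

* **(F1)** [6] Every sufficiently large Hamiltonian graph with $n\ge3\alpha^2$ is pancyclic.
* **(F2)** [3] For $t\ge2$, an $n$-vertex graph with more than $100t\,n^{1+1/t}$ edges has a $2t$-cycle.
* **(F3)** [7] For each $c>0$ there is $K'$ such that every large graph with $\delta\ge cn$ has cycles of all even lengths in $[4,\mathrm{ec}-K']$ and all odd lengths in $[K',\mathrm{oc}-K']$. Here $\mathrm{ec}$ and $\mathrm{oc}$ are the lengths of a longest even and a longest odd cycle.
* **(F4)** [13] A graph of average degree at least $4s$ has an $s$-connected subgraph.
* **(F5)** [1] $R(3,s)=O(s^2/\log s)$.
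* **(F6)** (Gallai–Roy) A graph with no path on $r+1$ vertices is $r$-colourable.

**Standing assumptions.** From now on $G$ is as in Theorem 1, $k=\alpha(G)$, and $\ell\in[4,n]$ is an arbitrary length such that **$G$ has no $\ell$-cycle**. By (F1), $n\le3k^2$. So we may assume that $k$ is sufficiently large in terms of all constants below.

Since $n\le3k^2$, (F2) gives the following.

> **(2.1)** For each $\beta>0$ there is $c>0$ such that every subgraph of $G$ of average degree at least $\beta k$ has a $2t$-cycle for all $3\le t\le ck$.

Cycles are given an orientation. For $u$ on a cycle $D$, let $u^{+i}$ and $u^{-i}$ be its $i$-th successor and predecessor, with $u^\pm=u^{\pm1}$. We use the same notation for sets. The forward arc from $u$ to $v$ is $[u,v]$. We write $N_D(y)=N(y)\cap V(D)$, and call the vertices of $G-D$ *outside* vertices. When one cycle or path is obtained from another, its *new edges* are those not in the original. A *5-path* is a path on five vertices.

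A *tip* of a cycle or path is a vertex whose two neighbours on it are adjacent in $G$. Pairwise non-consecutive tips can be skipped simultaneously. Hence:

> **(2.2)** A cycle of length $\ell+m$, where $m\ge1$, has fewer than $2m$ tips.

A modification with $r$ new edges creates at most $2r$ tips.

**Switches.** Let $Q$ be a path in $G-D$ with $q\ge1$ vertices and ends $y,y'$. Let $u\in N_D(y)$ and $w\in N_D(y')$ be distinct, and let $a,b\ge1$. Suppose that the arcs $[u,u^{+a}]$ and $[w,w^{+b}]$ share no edge, and that $u^{+a}w^{+b}\in E(G)$. Delete the edges and interiors of these arcs, and add $uQw$ and $u^{+a}w^{+b}$. This *$(a,b)$-switch with $Q$* gives a cycle of length
$$|D|+q-(a+b-2).$$
To *insert* outside vertices means to find a cycle on exactly $V(D)$ and those vertices. The next lemma is the argument of Chvátal and Erdős.

**Lemma 3.** *Let $D$ be a cycle. The following insertions use at most six new edges.*

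(a) *An outside vertex $y$ can be inserted if $N_D(y)^+$ is not independent. This is the case if $y$ has two consecutive neighbours on $D$, or if $|N_D(y)|\ge k$.*

(b) *If $yy'$ is an edge of $G-D$ and $|N_D(y)\cup N_D(y')|\ge k$, then one or both of $y,y'$ can be inserted.*

(c) *If the edge $yy'$ is a component of $G-D$ and $N_D(y)\ne N_D(y')$, then both $y$ and $y'$ can be inserted.*

*Proof.* Let $U=N_D(y)$ in (a), and $U=N_D(y)\cup N_D(y')$ in (b). An edge in $U^+$ gives a $(1,1)$-switch. If $U^+$ is independent, then $U$ has no two consecutive vertices. So $U^+\cup\{y\}$ is independent, and $|U|<k$.

In (c), both neighbourhoods have size at least $k-1$, so (b) applies. If it inserts only one vertex, then (a) inserts the other. ∎

**Lemma 4.** *Let $|D|=\ell-1$ and let $yy'$ be an edge of $G-D$. Put $U=N_D(y)$, $U'=N_D(y')$ and*
$$P=\{u\in U'\setminus U:\ u^+\notin U\}.$$
*Then $\alpha(G[P^{+2}])\le k-1-|U|$. If moreover $yy'$ is a component of $G-D$ and $U\ne U'$, then the vertices of $D$ lie alternately in $U\setminus U'$ and $U'\setminus U$.*

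*Proof.* The set $U^+\cup\{y\}$ is independent by Lemma 3(a), and it is disjoint from $P^{+2}$. Let $u\in P$. If $u^{+2}$ were adjacent to $y$, replacing $u^+$ by $y'y$ would give an $\ell$-cycle. If $u^{+2}$ were adjacent to $w^+$ with $w\in U$, a $(2,1)$-switch with $y'y$ would give one. This proves the inequality.

If $yy'$ is a component, then $|U|\ge k-1$, so $P=\emptyset$. The successor of any vertex of $U'\setminus U$ thus lies in $U$, and it is not in $U'$ by Lemma 3(a). The same holds with $y,y'$ exchanged. ∎

We need two ways to shorten a path without changing the parity of its length.

**Lemma 5.** *For each $\eta>0$ there is a positive integer $K$ with the following property. Any path in $G$ with at least $Kk$ vertices can be turned into a path with the same ends by deleting two disjoint subpaths and adding two edges. Each deleted subpath has order $\equiv5\pmod 6$, and their total order is at most $\eta k$.*

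*Proof.* Let the path be $x_0x_1\ldots$. Put $b=\lfloor\eta k/24\rfloor$, $s=\lceil25/\eta\rceil$ and $R=R(s,s)$, so that $sb>k$. Split the vertices $x_i$ with $6\mid i$ into consecutive groups of size $b$. For suitable $K$ there are at least $2R+2$ full groups.

If two groups each span an edge, use these two chords. Otherwise there are $R$ disjoint pairs $(B_i,B_i')$ of consecutive groups, all of them independent. Among any $s$ independent groups, two are joined by an edge. By Ramsey's theorem, some $s$ of the $B_i$ are pairwise joined. Two of the corresponding $B_i'$ are joined as well.

This gives edges $x_px_r$ and $x_{p'}x_{r'}$ with $p<p'<r<r'$, where $p'-p$ and $r'-r$ are multiples of $6$ and at most $12b$. Follow the path to $x_p$, jump to $x_r$, go back to $x_{p'}$, jump to $x_{r'}$, and continue to the end. ∎

The second is a parity-preserving form of [5, Lemma 2.8].

**Lemma 6.** *Suppose $n\le k^2/128$. Let $H\subseteq G$ have minimum degree at least $k/2$, and let $P$ be a path in $H$ with at least $32n/k$ vertices. Then $H$ has a path with the same ends and at most two new edges that is shorter by an even number in $[2,64n/k]$.*

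*Proof.* Let $t=\lceil7n/k\rceil\le 8n/k$. Cut $P=x_0x_1\ldots$ into blocks of $4t\le k/4$ vertices, the last possibly shorter. Let $A=\{x_0,x_4,\dots,x_{4t-4}\}$. At least $tk/4\ge7n/4$ edges of $H$ go from $A$ to vertices not in the first block. If two vertices of $A$ have a common neighbour in $H-P$, we are done, so assume not.

Split each later block into two classes by parity of index. There are at most $n/(2t)$ classes. If the edges between $A$ and each class formed a forest, the count above would be at most $n+t\cdot n/(2t)<7n/4$. So the edges between $A$ and some class contain a cycle.

Let $x_p$ be the first vertex of $A$ on this cycle, and let $x_r,x_{r'}$ be its neighbours on the cycle, with $r<r'$. Let $x_{p'}$ be the other neighbour of $x_{r'}$. Rerouting as in Lemma 5 removes $(p'-p-1)+(r'-r-1)$ vertices. This number is even, positive and at most $8t$. ∎

## 3. Short cycles

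**Proposition 7.** *There is an absolute constant $c_1>0$ such that $\ell>c_1k$.*

*Proof.* Let $\beta=10^{-3}$ and suppose $\ell\le c_1k$, where $c_1\le\beta$ is small. The case $\ell=4$ and Case 1 below adapt arguments from [5].

Suppose $\ell=4$. Then every neighbourhood induces a graph of maximum degree at most one. If $xyz$ is a triangle, the neighbourhoods of $x,y,z$ outside it are disjoint and have no edges between them. This gives $\alpha\ge3(k-2)/2>k$. If $G$ is triangle-free and $xy$ is an edge, then $(N(x)\cup N(y))\setminus\{x,y\}$ is independent and has size at least $2k-2>k$.

By (2.1), we may now assume that $\ell\ge5$ is odd. Call a vertex $x$ *free* if $N(x)$ contains an independent set $A_x$ of size at least $(1-\beta)k$.

**Case 1: at least half of the vertices are not free.** If $v$ is not free, a maximal matching in $N(v)$ covers more than $\beta k$ vertices. So at least $\beta kn/4$ edges lie in triangles. By choosing $X\subseteq V(G)$ at random, we find a set $X$ spanning at least $\beta kn/32$ edges whose ends have a common neighbour outside $X$. If $\ell\ge7$, these edges contain an $(\ell-1)$-cycle by (2.1), and it extends to an $\ell$-cycle.

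If $\ell=5$, take a non-free $v$ and disjoint edges $x_iy_i$, $1\le i\le4$, in $N(v)$. Let $N_i$ be $N(x_i)$ with these nine vertices removed. As there is no $5$-cycle, the $N_i$ are disjoint, have no edges between them, and contain no four-vertex path. By (F6), $\alpha\ge4(k-8)/3>k$.

**Case 2: at least half of the vertices are free.** Call a set $X$ *linked* if $|X|\ge k/9$ and any two of its vertices have at least $k/9$ common neighbours. Let $X^*$ be the set of vertices with at least two neighbours in $X$.

Two vertices of a linked set $X$ can be joined greedily by a path of any even length in $[2,\ell]$, avoiding any two other given vertices. So $X$ is independent, and no path of length three joins two of its vertices. Consequently $X^*$, together with one neighbour outside $X^*$ of each $x\in X$ that has one, is independent. If $|X|+|X^*|>k$, some $x\in X$ must therefore have $N(x)\subseteq X^*$. Then $|X^*|=k$, and no $x\in X$ has a neighbour outside $X^*$. We have shown:

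> **(3.1)** If $X$ is linked and $|X|+|X^*|>k$, then $X^*$ is an independent set of size $k$, and $N(x)=X^*$ for all $x\in X$.

At least $nk/4$ edges have a free end. By random choice, some set $F$ of free vertices sends at least $nk/8$ edges to its complement. These edges contain a bipartite graph $H$ of minimum degree at least $k/8$. Take a path of length $\ell-4$ in $H$ from some $x_0\in F$ to a vertex $b\notin F$. Let $X\subseteq F$ be the set of $H$-neighbours of $b$ off this path, so that $|X|\ge k/9$.

Each $x\in X$ is joined to $x_0$ by a path of length $\ell-3$. Removing that path from $A_{x_0}\cup A_x$ leaves an independent set. Hence $|A_{x_0}\setminus A_x|\le\beta k+\ell\le2\beta k$, and so $X$ is linked. Counting non-edges shows that at most $3\beta k$ vertices of $A_{x_0}$ are not in $X^*$.

Thus (3.1) applies to $X$, and then also to $S=X^*$. So $S$ and $S^*$ are independent $k$-sets, and $N(s)=S^*$ for all $s\in S$. Since $S$ is a maximum independent set, every other vertex has a neighbour in it. Therefore $G=K_{k,k}$, a contradiction. ∎

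## 4. Nearly spanning cycles

A vertex of a cycle is *exposed* if it has an outside neighbour. The use of first and third successors in the next lemma is an idea of Letzter [10].

**Lemma 8.** *Suppose no cycle of length $|D|+1$ can be obtained from $D$ with at most $20$ new edges. Let $yy'$ be an edge of $G-D$, and let $W=N_D(y)\cap N_D(y')$.*

(a) *For $u\in W$, neither $u^+$ nor $u^{+2}$ is adjacent to $y$ or $y'$.*

(b) *For distinct $u,w\in W$, the vertex $u^+$ is adjacent to neither $w^+$ nor $w^{+2}$.*

(c) *Each outside vertex has at most one neighbour in $W^{+2}$.*

(d) *Suppose $X\subseteq W$, $|X|>k-|W|$, and $X^{+2}$ contains no tip. Then there is an edge $u^{+3}w^+$ with $u\in X$ and $w\in W\setminus\{u\}$, or an edge $u^{+3}w^{+3}$ with $u,w\in X$.*

(e) *Suppose in addition that no vertex of $X^+\cup X^{+2}$ is exposed. Then there is a cycle $D'$ of length $|D|$, with at most $10$ new edges, such that some component of $G-D'$ is an edge $xx'$ with $N_{D'}(x)\ne N_{D'}(x')$.*

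*Proof.* If (a) failed, we could insert one of $y,y'$, or replace $u^+$ by both. In particular, the arcs $[u,u^{+3}]$ with $u\in W$ are edge-disjoint.

If (b) failed, we could make a $(1,1)$-switch with $y$ or a $(1,2)$-switch with $yy'$. If an outside vertex $z$ were adjacent to $u^{+2}$ and $w^{+2}$, we could make a $(2,2)$-switch with $yy'$, using $u^{+2}zw^{+2}$ in place of an edge. Each of these gives length $|D|+1$.

For (d), the set $W^+\cup X^{+3}$ has more than $k$ vertices, so it spans an edge. This edge is not inside $W^+$ by (b). It is not of the form $u^+u^{+3}$ with $u\in X$, since $u^{+2}$ is not a tip.

For (e), note that $u^{+3}$ is adjacent to $u^{+2}$ but not to $u^+$ whenever $u\in X$. In the first case of (d), the $(3,1)$-switch with $yy'$ gives $D'$, with $xx'=u^+u^{+2}$.

In the second case, $u^{+2}w^{+2}$ is not an edge. Otherwise, after a $(2,2)$-switch with $yy'$, the vertex $u^+$ would have no outside neighbour, and inserting it would give length $|D|+1$. So the $(3,3)$-switch with $yy'$ leaves $u^+u^{+2}$ and $w^+w^{+2}$ as two outside components. Insert the second by Lemma 3(c). ∎

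**Lemma 9.** *Let $D$ be a non-spanning cycle with at most $k/100$ outside vertices and at most $k/100$ tips. Then there is a cycle of length $|D|+1$ or $|D|+2$ with at most $20$ new edges.*

*Proof.* Suppose not. By Lemma 3(a), an outside vertex $y$ has an outside neighbour $y'$. By Lemma 3(b), the set $W=N_D(y)\cap N_D(y')$ has size at least $0.98k$.

No outside vertex $z$ has two neighbours in $W^+$, since a $(1,1)$-switch with $y$ through $z$ would give length $|D|+2$. Together with Lemma 8(c), this gives a set $X$ of size at least $0.95k$ as in Lemma 8(e). Now apply Lemma 3(c) to $D'$. ∎

**Proposition 10.** *For each fixed $j\ge1$, if $k$ is large enough, then $G$ has an $(n-j)$-cycle.*

*Proof.* We use induction on $j$. Suppose that $\ell=n-j$ is missing in a sequence of graphs with $k\to\infty$. Implicit constants may depend on $j$. Let $C$ be a Hamilton cycle if $j=1$, and an $(\ell+2)$-cycle if $j\ge2$. By (2.2), $C$ has at most three tips.

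Shorten $C$ once, by Lemma 6 if $n\le k^{3/2}$, and otherwise by Lemma 5 with $\eta\to0$ slowly. The resulting length is less than $\ell$ and at least $\ell-o(k)$. Repeated use of Lemma 9 now gives an $(\ell-1)$-cycle with $o(k)$ edges not in $C$. Call such a cycle *critical*. A critical cycle $D$ has $o(k)$ tips and $j+1$ outside vertices. For each outside vertex $z$, the set $N_D(z)^+$ is independent.

**Claim.** *If $D$ is critical and $yy'$ is an edge of $G-D$, then $|N_D(y)\triangle N_D(y')|=o(k)$.*

*Proof of the claim.* Use the notation of Lemma 4. If $j=1$ and $U\neq U'$, that lemma shows that the independent sets $U^+\cup\{y\}$ and $U'^+\cup\{y'\}$ partition $V(G)$. Since $\delta\ge k$, this forces $G=K_{k,k}$. So assume $j\ge2$.

We have $|U|\ge k-j$, so $\alpha(G[P^{+2}])\le j-1$. Each outside $z$ has at most $j-1$ neighbours in $P^+$, because $N_D(z)^+$ is independent. Suppose $|P|\ge j(j+2)$. Then there are $u,w\in P$ such that $u^+,w^+$ are not exposed and $u^{+2}w^{+2}$ is an edge. The $(2,2)$-switch with $y'$ gives an $(\ell-2)$-cycle. The vertices $u^+,w^+\in U'^+$ are non-adjacent and have all their neighbours on this cycle. Inserting them gives an $\ell$-cycle. Hence $|P|=O(1)$.

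We may exchange $y,y'$ or reverse $D$ in this argument. So, with $O(1)$ exceptions, both cycle-neighbours of a vertex of $U'\setminus U$ lie in $U\setminus U'$, and vice versa. Let $Y$ consist of those $u\in U'\setminus U$ for which $u^{\pm1},u^{\pm3}\in U$ and $[u^{-3},u^{+3}]$ is also a path of $C$. Then $|Y|\ge|U'\setminus U|-o(k)$. By symmetry, it suffices to show $|Y|=O(1)$.

We use an exchange in the spirit of Woodall's hopping lemma [14]. Fix $u\in Y$ and let $A=(N_D(u)\cup U)\setminus\{u^-\}$. We show that $A^+$ is independent. Suppose $v^+w^+$ is an edge, where $v,w\in A$ and $v$ precedes $w$ on $[u^+,u^-]$.

* If $v,w\in U$, insert $y$.
* If $v,w\in N(u)$, replace $u$ by $y$ and then insert $u$.
* Otherwise write $\{u,y\}=\{p,p'\}$ so that $vp$ and $wp'$ are edges. Go forward from $u^+$ to $v$, then through $p$ to $u^-$, and backward to $w^+$. Jump to $v^+$, go forward to $w$, and return through $p'$ to $u^+$.

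Each case gives an $\ell$-cycle, so $|A|\le k$. Since $|N_D(u)|\ge k-j-1$, each $u\in Y$ is adjacent to all but at most $j+2$ vertices of $U$.

Now take successors along $C$. We still have $u^{\pm1},u^{\pm3}\in U$ for $u\in Y$. So, for all but $O(|Y|)$ ordered pairs $u,w\in Y$, their distance on $C$ exceeds six and both $uw^{-3}$ and $u^+w$ are edges. Given such a pair, add these edges to $C$, and delete the edge $uu^+$ and the vertices $w^{-2},w^-$. The result is an $\ell$-cycle. Hence $|Y|=O(1)$, which proves the claim.

Take a critical cycle $D$. By Lemma 3(a), $G-D$ has an edge $yy'$. By the claim, $W=N_D(y)\cap N_D(y')$ has size $k-o(k)$. Let $W_0$ be the set of $u\in W$ for which $u^{+2}$ is neither a tip nor exposed. By Lemma 8(c), $|W_0|=k-o(k)$.

Suppose at least half of the vertices of $W_0^+$ are not exposed. Then Lemma 8(e) gives a critical cycle $D'$ and an outside component $xx'$ with distinct neighbourhoods on $D'$. By Lemma 4, their symmetric difference is all of $V(D')$. This contradicts the claim.

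So there are an outside vertex $z$ and a set $X\subseteq W_0$ with $|X|\ge k/(3j+3)$ and $X^+\subseteq N(z)$. By Lemma 8(a), $z\ne y,y'$. Apply Lemma 8(d).

If it gives an edge $u^{+3}w^{+3}$ with $u,w\in X$, make the $(2,2)$-switch with $z$ at $u^+,w^+$. This gives an $(\ell-2)$-cycle. The removed vertices $u^{+2},w^{+2}$ were not exposed, and they are non-adjacent because they lie in $N_D(z)^+$. Inserting both gives an $\ell$-cycle.

If it gives an edge $u^{+3}w^+$, the $(3,1)$-switch with $yy'$ gives a critical cycle with the path $zu^+u^{+2}$ outside it. By the claim, applied twice, $u^{+2}$ is adjacent to all but $o(k)$ vertices of $X^+$. This contradicts Lemma 8(b). ∎

## 5. Reaching an exact length

**Lemma 11.** *Let $y_1,y_2$ be distinct vertices outside a cycle $D$, each with at least $k/2$ neighbours on $D$. Then there is a cycle $D'$ within $V(D)\cup\{y_1,y_2\}$, with at most six new edges, such that $|D|-|D'|$ is an even number in $[2,310]$ and $V(D)\setminus V(D')$ contains a 5-path.*

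*Proof.* If two neighbours of some $y_i$ are the ends of an arc of even length in $[6,80]$, replace the interior of that arc by $y_i$.

Otherwise any $80$ consecutive vertices contain at most six neighbours of each $y_i$. Greedily choose $k/12-O(1)$ disjoint arcs $[u,u^{+79}]$ with $u\in N_D(y_1)$. The vertices $u^{+a}$ with $a\in\{7,13,\dots,79\}$ number $13k/12-O(1)>k$, so they span an edge. This edge is either a chord within one arc, or it gives a switch with $y_1$. In both cases we remove a 5-path and shorten the cycle by an odd number that is at most $155$.

The new cycle consists of at most two arcs of $D$ and possibly $y_1$. So the same greedy choice works for $y_2$, and gives a second odd shortening by at most $155$. ∎

**Lemma 12.** *There is no cycle $D$ of length $\ell+2m$, with $0\le m\le k/10^4$, such that $G-D$ contains $m+1000$ disjoint 5-paths whose vertices all have at least $0.99k$ neighbours on $D$.*

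*Proof.* Suppose $D$ exists. Apply Lemma 11 repeatedly, each time with two vertices of a fresh path, until the length drops below $\ell$. This takes at most $m$ steps and removes at most $4m+310$ vertices of $D$. We obtain a cycle $D_1$ of length $\ell-2h$, where $1\le h\le155$. By (2.2), applied to the preceding cycle, $D_1$ has $O(1)$ tips. At least $1000$ paths remain unused.

Call an edge $yy'$ of an unused path *parallel* if at least $k/100$ edges of $D_1$ can be written as $uv$ with $uy,vy'\in E(G)$. If $h$ of the paths had a parallel edge, we could insert these edges into distinct edges of $D_1$ and get an $\ell$-cycle. So fewer than $155$ paths have a parallel edge. Discard them.

Each cycle $F$ below differs from $D_1$ in $O(1)$ edges. So it has $O(1)$ tips, and every vertex of an unused path has at least $0.98k$ neighbours on it. For an unused path $y_1\dots y_5$, let $W$ be the set of common neighbours of its vertices on $F$.

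(i) *If $|W|\ge0.6k$, the path can be used to lengthen $F$ by exactly one.* This is immediate if two vertices of $W$ are at distance one or two on $F$. Otherwise remove from $W$ the $O(1)$ vertices $u$ for which $u^{+2}$ is a tip. Then $|W^+\cup W^{+3}|>k$, so there is an edge $u^{+a}w^{+b}$ with $u\ne w$ in $W$ and $a,b\in\{1,3\}$. Make the $(a,b)$-switch with $y_1\dots y_{a+b-1}$.

(ii) *If $|W|<0.6k$, some edge $yy'$ of the path has $|N_F(y')\setminus N_F(y)|\ge0.095k$.* This follows from $N_F(y_5)\setminus W\subseteq\bigcup_{i\le4}(N_F(y_{i+1})\setminus N_F(y_i))$. By Lemma 3(b), the path can then be used to lengthen $F$ by one or two.

Using at most $309$ paths, we thus reach a cycle $F$ of length $\ell-1$. Take an unused path. It must be of type (ii), so take its edge $yy'$ and define $P$ as in Lemma 4. Since $yy'$ is not parallel, $|P|\ge0.08k$. By Lemma 4,
$$\alpha(G[P^{+2}])\le0.02k.$$

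Use a different unused path to lengthen $F$ to a cycle $F'$, necessarily of length $\ell+1$. The arcs $[u,u^{+2}]$ of $F$ with $u\in P$ are edge-disjoint, and all but $O(1)$ of them are still paths of $F'$. Orient $F'$ so that at least $0.03k$ of them keep their direction. Two of these, starting at $u$ and $w$ say, have $u^{+2}w^{+2}\in E(G)$. The $(2,2)$-switch with $y'$ turns $F'$ into an $\ell$-cycle. ∎

## 6. Long cycles

Fix $\eta=\min\{10^{-7},c_1/20\}$ and $\gamma=\eta/64$. Let $K$ be given by Lemma 5 for this $\eta$.

**Lemma 13.** *Suppose $\ell\ge2Kk$ or $n\le\gamma k^2$. Let $I$ be the vertex set of an arc of a cycle $C$, with $|C|-|I|\ge\ell+3k$. Then $G[I]$ has average degree less than $10^{-4}k$.*

*Proof.* Otherwise, by (F4), $G[I]$ has a $\lfloor10^{-4}k/4\rfloor$-connected subgraph $Z$. The arc is a Hamilton path of $G[I]$, so no single vertex separates its pair of ends from $Z$. By Menger's theorem, $G[I]$ has two disjoint paths from these ends to $Z$. They meet $Z$ only in their last vertices $z,z'$.

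Take a spanning bipartite subgraph $B$ of $Z-\{z,z'\}$ with minimum degree at least $10^{-5}k$. Let $f=\lceil\eta k\rceil$. After deleting at most $5f$ vertices, $B$ still has minimum degree $\Omega(k)$. Since $n\le3k^2$, a breadth-first search from any remaining vertex $v$ finds a vertex at depth at most three with two parents. So there is a cycle of length four or six that contains $v$ or is joined to it, using at most six vertices in all. These vertices contain two paths from $v$ to a common vertex $v'$ whose lengths differ by two.

Chain $f$ such pieces greedily. We obtain a set $S$ of at most $5f+1$ vertices and $x,x'\in S$ such that $G[S]$ has $x$–$x'$ paths of lengths $a,a+2,\dots,a+2f$. Here $a\le5f\le\ell/2$, by Proposition 7.

The graph $Z-(S\setminus\{x,x'\})$ is $2$-connected, so it has two disjoint paths from $\{z,z'\}$ to $\{x,x'\}$. We thus get an $x$–$x'$ path $P$ that contains $C-I$ and meets $S$ only in its ends. Any $k+1$ alternate vertices on a $(2k+1)$-vertex subpath of $C-I$ span a chord, which shortens $P$ by an odd number less than $2k$. So we may assume that the length $p$ of $P$ satisfies $a+p\ge\ell$ and $a+p\equiv\ell\pmod2$.

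While $a+p>\ell$, shorten $P$. Use Lemma 5 if $\ell\ge2Kk$, and otherwise Lemma 6 in $G-(S\setminus\{x,x'\})$. The relevant lemma applies because $p>\ell/2$. Each step decreases $p$ by an even number that is at most $\eta k$. At the end, one of the paths in $G[S]$ completes $P$ to an $\ell$-cycle. ∎

**Proposition 14.** *There is an absolute constant $K_1$ such that $\ell<K_1k$.*

*Proof.* Put $K_2=10(K+3)$ and $K_1=10^5K_2$, and suppose $\ell\ge K_1k$. By Proposition 10, there is a cycle $C$ of length $n-2$ or $n-3$ such that $T=|C|-\ell$ is even. The same proposition gives $T\ge10^6$. We will contradict Lemma 12.

**Case 1: $T\le k/200$.** For every cycle of length at least $\ell$, all outside vertices have at least $0.99k$ neighbours on it. Starting from $C$, apply Lemma 11 until the length lies in $[\ell,\ell+310]$. This takes more than $3000$ steps, and each step puts a new 5-path outside the cycle. The first step uses two vertices outside $C$. After that, sacrificing one 5-path supplies the vertices for two steps. At least $1500$ disjoint 5-paths survive, contradicting Lemma 12.

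**Case 2: $T>k/200$.** We first find a cycle $C'$ with the following properties.

* $|C'|\in[\ell,\ell+K_2k]$ and $|C'|\equiv\ell\pmod 2$.
* $G-C'$ contains at least $k/2400$ disjoint 5-paths whose vertices all have at least $0.995k$ neighbours on $C'$.

If $T\le K_2k$, apply Lemma 5 to $C$ until at least $k/400$ vertices have been deleted. Fewer than $k/200$ vertices are then outside. A deleted subpath of order $6t-1$ contains $t$ disjoint 5-paths, so both properties hold.

If $T>K_2k$, take an arc $I$ of $C$ with $T-3k$ vertices. By Lemma 13, at least $0.9|I|$ of its vertices have at most $k/1000$ neighbours in $I$. By (F6), any $4k+1$ vertices contain a 5-path. So these vertices contain at least $(0.9|I|-4k)/5\ge(K+1)k$ disjoint 5-paths. Use Lemma 5 to shorten the arc $I$ to fewer than $Kk$ vertices. At least $k$ of the 5-paths lie outside the resulting cycle $C'$, and both properties hold.

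For each vertex of these 5-paths, fix $\lceil0.995k\rceil$ of its neighbours on $C'$. Take $10^4$ disjoint arcs of $C'$ with $2K_2k$ vertices each. An arc *spoils* a 5-path if it contains more than $k/200$ of the fixed neighbours of one of its vertices. Each path is spoiled by at most $1000$ arcs. So some arc $J$ spoils at most a tenth of the paths.

Apply Lemma 5 inside $J$ until the cycle has length in $[\ell,\ell+\eta k]$. The parity is unchanged, and at least $k/3000$ paths are unspoiled. This contradicts Lemma 12. ∎

**Proposition 15.** *We have $n>\gamma k^2$.*

*Proof.* Suppose $n\le10(K_1+3)k$. By Proposition 10, $\mathrm{ec},\mathrm{oc}\ge n-1$. Then (F3) shows that $\ell$ or $n-\ell$ is bounded by a constant. This contradicts Proposition 7 or 10.

Hence $\ell+3k\le n/10$. Delete a random arc of $\ell+3k$ vertices from a Hamilton cycle, and let $I$ be the remaining arc. Each edge of $G$ lies in $G[I]$ with probability at least $0.8$. For some choice, $G[I]$ therefore has average degree at least $0.8k$. By Lemma 13, $n>\gamma k^2$. ∎

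## 7. Connectivity

We now know that $c_1k<\ell<K_1k$ and $\gamma k^2<n\le3k^2$. It remains to bound $\kappa$. We start from a short cycle carrying many triangles, as in [5], but we find it without using the connectivity of $G$.

**Lemma 16.** *For an absolute constant $\sigma>0$, there is a cycle of length less than $\ell$ with at least $\sigma k$ tips.*

*Proof.* Put $\beta=\gamma/2$, $m=\lfloor\beta k/5\rfloor$ and $\sigma=\beta^2/25$. Note that $3\beta k<\ell$. Call an induced subgraph *rich* if it has average degree at least $k/3$ and independence number at most $\beta k$.

Suppose a rich subgraph exists. By (F4), it has a $\lfloor k/12\rfloor$-connected induced subgraph $Z$. Any set of more than $\beta k$ vertices of $Z$ spans an edge. So we can greedily build a path $v_0\dots v_{2m}$ in $Z$ in which each $v_{2i-1}$ is a tip. Close it by a shortest path in $Z$ avoiding its interior. That path is induced, so it has at most $2\beta k$ vertices. The resulting cycle is as required.

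Now suppose no rich subgraph exists. We build a path $P$ with at least $m$ tips, adding at most four vertices per tip, so that $|V(P)|\le\beta k$ throughout. Let $A$ be the set of neighbours of the current end that are not on $P$. Then $|A|\ge(1-\beta)k$. If $A$ spans an edge, append that edge.

Otherwise, let $Y$ be the set of vertices outside $V(P)\cup A$ with no neighbour in $A$. Then $\alpha(G[Y])\le\beta k$. If $|Y|\ge n/2$, Turán's theorem shows that $G[Y]$ is rich. So at least $n/3$ vertices outside $V(P)\cup A$ have a neighbour in $A$. By (F5), they contain a triangle. Append a suitable vertex of $A$ and then this triangle.

Once $P$ is built, let $N=\lceil1/\beta\rceil$. Choose $z_1,\dots,z_N$ along $P$ with at least $m/(2N)\ge\sigma k$ tips strictly between consecutive ones. Let $v_i$ be a neighbour of $z_i$ in $H=G-P$, and let $r=\lceil\log_2n\rceil+1$. If two of the $v_i$ are at distance at most $2r+1$ in $H$, we get the required cycle.

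Otherwise the balls of radius $r$ around the $v_i$ in $H$ are disjoint and have no edges between them. One of them has independence number at most $k/N\le\beta k$. Let $B_s$ be the ball of radius $s$ with the same centre. Since $2^r>n$, some $s<r$ has $|B_{s+1}|\le2|B_s|$. As $\delta(H)\ge0.9k$, the graph $H[B_{s+1}]$ is rich, a contradiction. ∎

**Proposition 17.** *The connectivity of $G$ is bounded by an absolute constant.*

*Proof.* If $|D|<\ell$, then $G-D$ has average degree at least $\gamma k/2$ by Turán's theorem. By (2.1), there is a constant $0<\rho\le\sigma/30$ such that $G-D$ always contains a cycle $Q$ of length $2b$, where $b=\lfloor\rho k\rfloor$. Put
$$\tau=\frac{\rho\sigma}{10K_1},\qquad M=\lceil3/\rho\rceil+1,\qquad \kappa_1=M\lceil2K_1/\tau\rceil,$$
and suppose $\kappa\ge\kappa_1$.

Let $D$ be any cycle with $\sigma k\le|D|<\ell$, and take $Q$ as above. By Menger's theorem, there are $\kappa_1$ disjoint $D$–$Q$ paths, and we may take each to be induced. Partition $D$ into at most $\lceil2K_1/\tau\rceil$ arcs of at most $\tau k$ vertices. Some arc $J$ contains the ends of $M$ of the paths.

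Suppose two of these $M$ paths have length at most $2b$. Join them through the longer arc of $Q$ between their ends.

Otherwise $M-1$ of them are longer than $2b$, and we argue as in the path-augmenting lemma of [5]. On each of them, the vertices in positions $b+1,\dots,2b$, counted from $D$, contain an independent set of size at least $b/2$. Since $(M-1)b/2>k$, an edge joins two of these sets. Join the two paths through this edge.

In both cases we obtain a path of length in $[b,6b]$ with both ends in $J$ and its interior outside $D$. Substitute it for the subarc of $J$ between its ends. The length of the cycle grows by between $\rho k/2$ and $6\rho k$, and at most $\tau k$ tips are lost.

Start with the cycle of Lemma 16, and repeat this step until the length is at least $\ell$. There are at most $3K_1/\rho$ steps, so at least $\sigma k/2$ tips survive. The final length is $\ell+m$ with $1\le m\le6\rho k\le\sigma k/5$. This contradicts (2.2). ∎

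Theorem 1 follows from (F1) and Propositions 7, 14, 15 and 17. Corollary 2 follows at once, since $\delta>\alpha$ forces a triangle. ∎

It would be interesting to know whether, for large graphs, Corollary 2 holds with $3$ in place of $\Lambda$. The ring of cliques shows that $2$ is not enough.
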